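\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\title{Random sampling separates the points of a geometric realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{Def}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of de Seguins Pazzis's theorem that a degreewise Hausdorff simplicial space has a Hausdorff
thin realization. Two points of the realization are told apart by the law of a simplex sampled at random from each of them.
\end{abstract}

\section{Introduction}

\subsection{The main problem}

Segal asserted in \cite{Segal} that geometric realization preserves the class of compactly generated Hausdorff spaces.
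The delicate part is the Hausdorff axiom, which does not pass to quotients in general.
The assertion is classical when the degeneracy maps are closed cofibrations (see for instance \cite{Warner}).
De Seguins Pazzis \cite{dSP} proved that the Hausdorff axiom is preserved with no extra hypothesis at all,
and his is the only proof in this generality that we know of.
He builds neighborhoods degree by degree, using an auxiliary category and an order on its morphisms.
A case analysis shows that they are compatible with faces and degeneracies, and several inductions show that they
can be made disjoint.

Here, a single formula takes the place of that construction. We read barycentric coordinates as probabilities,
draw $k+1$ vertices independently, sort them, and record the $k$-simplex that they span.
Since sorting commutes with non-decreasing maps, the law of this simplex depends only on the point of the realization.
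One is left with the easy task of separating two finitely supported probability measures on a Hausdorff space.

Several of the ingredients come from elsewhere. For simplicial \emph{sets}, Besser \cite{Besser}, Grayson and
Drinfeld (see \cite{Drinfeld}) view a point of the realization as a piecewise constant object on $[0,1]$,
and Drinfeld obtains the Hausdorff property in that case from a metric defined by a measure on $[0,1]$.
Gavrilovich and Pimenov \cite{GP} evaluate such an object at non-decreasing tuples in $[0,1]$;
our random simplex is its value at a uniformly chosen tuple.
Marin \cite{Marin} uses the probabilistic reading of barycentric coordinates for another purpose.
Recognizing an object from the laws of its finite samples is an idea familiar from graph limits \cite{LS},
and testing measures against open sets is the usual way of topologizing measures on a Hausdorff space \cite{Topsoe}.
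No result from these works is needed below.

\subsection{Definitions and notation}

Let $\N=\{0,1,2,\dots\}$. The category $\Delta$ has the sets $[n]=\{0,\dots,n\}$, $n \in \N$, as objects and the
non-decreasing maps as morphisms. We write $\delta_i : [n] \to [n+1]$ for the injective morphism that misses $i$, and
$\sigma_i : [n+1] \to [n]$ for the surjective morphism that takes the value $i$ twice. Thus
$\sigma_i \circ \delta_i=\sigma_i \circ \delta_{i+1}=\id$. Put
$$\Delta^n:=\bigl\{\alpha=(\alpha_0,\dots,\alpha_n) \in [0,1]^{n+1} : \alpha_0+\dots+\alpha_n=1\bigr\}.$$
A morphism $f : [n] \to [m]$ induces a map $f_* : \Delta^n \to \Delta^m$, given by
$(f_*\alpha)_j=\sum_{f(i)=j} \alpha_i$.

Let $A$ be a \textbf{simplicial space}, that is, a contravariant functor $[n] \mapsto A_n$, $f \mapsto f^*$
from $\Delta$ to topological spaces. The elements of the disjoint union of the $A_n$ are its \textbf{simplices},
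and those of the form $\sigma_i^*y$ are called \textbf{degenerate}.

\begin{Def}
The \textbf{thin geometric realization} $|A|$ is obtained from $\coprod_{n \in \N} A_n \times \Delta^n$ by identifying
$(y,f_*\alpha)$ with $(f^*y,\alpha)$ for all morphisms $f : [n] \to [m]$, all $y \in A_m$ and all $\alpha \in \Delta^n$.
A subset of $|A|$ is open when its preimage under each canonical map $\pi_n : A_n \times \Delta^n \to |A|$ is open.
\end{Def}

\begin{theo}[de Seguins Pazzis]\label{main}
If all the spaces $A_n$ are Hausdorff, then so is $|A|$.
\end{theo}

We define subsets $\Omega(S,c)$ of $|A|$ in Section \ref{construction}, and check in Section \ref{openness} that they are
open whenever $S$ is. Both steps apply to any simplicial space. In Section \ref{separation}, we use these subsets to
separate points.

\subsection{List of notation}

\noindent $\bar u$, $\alpha^u$ \quad ($u \in [n]^{k+1}$, $\alpha \in \Delta^n$) \hfill Section \ref{sampling}

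\noindent $\mu_S$, $\mu_z$ \quad ($S \subset A_k$, $z \in A_k$) \hfill Section \ref{sampling}

\noindent $\Omega(S,c)$ \quad ($S \subset A_k$, $c \in \R$) \hfill Section \ref{omega}

\section{Constructing subsets of a realization by sampling}\label{construction}

\subsection{The functions $\mu_S$}\label{sampling}

Let $u=(u_0,\dots,u_k) \in [n]^{k+1}$ be any tuple. Sorting its entries in non-decreasing order, with repetitions kept,
gives a morphism $\bar u : [k] \to [n]$ of $\Delta$. For $\alpha \in \Delta^n$, put
$\alpha^u:=\alpha_{u_0}\cdots\alpha_{u_k}$.

\begin{Def}
Let $S$ be a subset of $A_k$, with indicator function $\one_S$. For $n \in \N$ and $(x,\alpha) \in A_n \times \Delta^n$, put
\begin{equation}\label{mu}
\mu_S(x,\alpha):=\sum_{u \in [n]^{k+1}} \alpha^u\; \one_S(\bar u^*x).
\end{equation}
\end{Def}

This is the probability that $\bar u^*x$ lies in $S$ when $u_0,\dots,u_k$ are independent with law $\alpha$.

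\begin{lemma}\label{invariance}
For every morphism $f : [n] \to [m]$, every $y \in A_m$ and every $\alpha \in \Delta^n$, we have
$\mu_S(y,f_*\alpha)=\mu_S(f^*y,\alpha)$.
\end{lemma}

\begin{proof}
For $u \in [n]^{k+1}$, write $f(u):=(f(u_0),\dots,f(u_k))$. Expanding the product gives
$(f_*\alpha)^v=\sum_{f(u)=v}\alpha^u$ for every $v \in [m]^{k+1}$.
Moreover $\overline{f(u)}=f \circ \bar u$, because $f$ is non-decreasing. Therefore
$$\mu_S(y,f_*\alpha)=\sum_{v}\,\sum_{f(u)=v} \alpha^u\,\one_S(\bar v^*y)
=\sum_u \alpha^u\,\one_S(\bar u^*f^*y)=\mu_S(f^*y,\alpha). \qedhere$$
\end{proof}

Hence $\mu_S$ descends to a function on $|A|$, for which we keep the same name. We abbreviate $\mu_{\{z\}}$ to $\mu_z$.
The finitely many weights $\alpha^u$ in \eqref{mu} are non-negative and add up to $(\alpha_0+\dots+\alpha_n)^{k+1}=1$.
So, for each $p \in |A|$ and each $k \in \N$, \emph{the map $S \mapsto \mu_S(p)$ is a finitely supported probability
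measure on the set $A_k$.}

\subsection{The subsets $\Omega(S,c)$}\label{omega}

For $S \subset A_k$ and $c \in \R$, put
$$\Omega(S,c):=\bigl\{p \in |A| : \mu_S(p)>c\bigr\}.$$
Disjoint subsets $S$ and $T$ of $A_k$ satisfy $\mu_S+\mu_T \leq 1$, and therefore
\begin{equation}\label{disjoint}
\Omega(S,c) \cap \Omega(T,1-c)=\emptyset.
\end{equation}

\section{The proof that $\Omega(U,c)$ is open}\label{openness}

\begin{prop}\label{open}
If $U$ is open in $A_k$, then $\Omega(U,c)$ is open in $|A|$ for every $c \in \R$.
\end{prop}

\begin{proof}
Let $(x,\alpha) \in A_n \times \Delta^n$ satisfy $\mu_U(x,\alpha)>c$, and let $E$ be the finite set of all
$u \in [n]^{k+1}$ such that $\bar u^*x \in U$. Then
$$\Bigl(\,\bigcap_{u \in E} (\bar u^*)^{-1}(U)\Bigr) \times \Bigl\{\beta \in \Delta^n : \sum_{u \in E}\beta^u>c\Bigr\}$$
is an open neighborhood of $(x,\alpha)$ in $A_n \times \Delta^n$, on which $\mu_U>c$ by \eqref{mu}.
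Thus $\pi_n^{-1}(\Omega(U,c))$ is open for every $n$.
\end{proof}

\section{Application to the separation of points}\label{separation}

From now on, every $A_k$ is Hausdorff, and $p$ and $q$ are distinct points of $|A|$.

\subsection{A sufficient condition for separation}

\begin{prop}\label{criterion}
If $\mu_z(p) \neq \mu_z(q)$ for some simplex $z \in A_k$, then $p$ and $q$ have disjoint open neighborhoods.
\end{prop}

\begin{proof}
By symmetry, we may assume that $\mu_z(q)<c<\mu_z(p)$ for some $c \in \R$.
The set $F:=\{w \in A_k : w \neq z,\ \mu_w(q)>0\}$ is finite and $A_k$ is Hausdorff,
so there are disjoint open subsets $U \ni z$ and $V \supset F$ of $A_k$. Then
$$\mu_U(p) \geq \mu_z(p)>c \qquad \text{and} \qquad \mu_V(q) \geq \mu_F(q)=1-\mu_z(q)>1-c.$$
Hence $p \in \Omega(U,c)$ and $q \in \Omega(V,1-c)$. These sets are open by Proposition \ref{open} and disjoint
by \eqref{disjoint}.
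\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

It remains to find such a simplex $z$, a question in which the topology plays no part.
We use two standard facts, which belong to the easy part of the normal form theory of
Eilenberg--Zilber \cite{EZ} and Milnor \cite{Milnor}.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item Every point of $|A|$ can be written $\pi_n(x,\alpha)$ with $x$ non-degenerate and all $\alpha_i>0$.
\item Let $x \in A_n$ be non-degenerate. If $x=f^*y$ for some $y \in A_m$ and some morphism $f : [n] \to [m]$ with
$m \leq n$, then $m=n$, $f=\id$ and $y=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the point as $\pi_n(x,\alpha)$ with $n$ minimal. If $x=\sigma_i^*x'$, the point equals
$\pi_{n-1}(x',(\sigma_i)_*\alpha)$. If $\alpha_i=0$, then $\alpha=(\delta_i)_*\alpha'$ for some $\alpha' \in \Delta^{n-1}$,
and the point equals $\pi_{n-1}(\delta_i^*x,\alpha')$. Minimality excludes both possibilities.

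(b) If $f(i)=f(i+1)$ for some $i$, then $f=g \circ \sigma_i$ for some morphism $g$, and $x=\sigma_i^*g^*y$ is degenerate.
So $f$ is strictly increasing. As $m \leq n$, it is the identity.
\end{proof}

Write $p=\pi_n(x,\alpha)$ and $q=\pi_m(y,\beta)$ as in (a). Exchanging $p$ and $q$ if necessary, we assume that $m \leq n$.

\subsubsection{The case of distinct simplices}

Suppose that $x \neq y$; this covers the case $m<n$. By Lemma \ref{basic}(b), no $u \in [m]^{n+1}$ satisfies
$\bar u^*y=x$, so $\mu_x(q)=0$. On the other hand, the term $u=(0,\dots,n)$ of \eqref{mu} gives
$\mu_x(p) \geq \alpha_0\cdots\alpha_n>0$. Proposition \ref{criterion} applies with $z=x$.

\subsubsection{The case of equal simplices}

Suppose that $x=y$, so that $m=n$ and $\alpha \neq \beta$. For $i \in [n]$, put $z_i:=\sigma_i^*x \in A_{n+1}$.

The only morphism $f : [n+1] \to [n]$ with $f^*x=z_i$ is $\sigma_i$. Indeed, for such an $f$ and for $j \in \{i,i+1\}$,
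we have $(f \circ \delta_j)^*x=\delta_j^*\sigma_i^*x=x$, so $f \circ \delta_j=\id=\sigma_i \circ \delta_j$
by Lemma \ref{basic}(b). Since the images of $\delta_i$ and $\delta_{i+1}$ cover $[n+1]$, we get $f=\sigma_i$.

The tuples that contribute to $\mu_{z_i}(x,\alpha)$ are therefore the $(n+2)!/2$ rearrangements of $(0,\dots,i,i,\dots,n)$,
and
$$\mu_{z_i}(p)=\Bigl(\frac{(n+2)!}{2}\,\alpha_0\cdots\alpha_n\Bigr)\,\alpha_i.$$
Thus the vector $(\mu_{z_i}(p))_{i \in [n]}$ is a positive multiple of $\alpha$. Likewise, $(\mu_{z_i}(q))_{i \in [n]}$ is a
positive multiple of $\beta$. Distinct points of $\Delta^n$ are never proportional, so $\mu_{z_i}(p) \neq \mu_{z_i}(q)$
for some $i$. Proposition \ref{criterion} applies with $z=z_i$, and Theorem \ref{main} is proved. \qed

\begin{Rem}
The same argument shows that if continuous real functions separate the points of each $A_k$, then they separate
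those of $|A|$. Given $p \neq q$, take $z \in A_k$ as above. Choose a continuous $\varphi : A_k \to \R$ that equals $1$ at $z$
and vanishes at the finitely many $w \neq z$ with $\mu_w(p)+\mu_w(q)>0$.
With $\varphi$ in place of $\one_S$, formula \eqref{mu} is continuous in $(x,\alpha)$, and the proof of
Lemma \ref{invariance} is unchanged. The resulting continuous function on $|A|$ takes the distinct values
$\mu_z(p)$ and $\mu_z(q)$ at $p$ and $q$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Besser}
A. Besser, \emph{A simple approach to geometric realization of simplicial and cyclic sets}, arXiv:math/0305254.

\bibitem{Drinfeld}
V. Drinfeld, \emph{On the notion of geometric realization}, arXiv:math/0304064.

\bibitem{EZ}
S. Eilenberg and J. A. Zilber, \emph{Semi-simplicial complexes and singular homology},
Ann. of Math. \textbf{51} (1950), 499--513.

\bibitem{GP}
M. Gavrilovich and K. Pimenov, \emph{Geometric realisation as the Skorokhod semi-continuous path space endofunctor},
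arXiv:2009.11030.

\bibitem{LS}
L. Lov\'asz and B. Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{Marin}
I. Marin, \emph{Randomized simplicial sets}, arXiv:2210.00559.

\bibitem{Milnor}
J. Milnor, \emph{The geometric realization of a semi-simplicial complex}, Ann. of Math. \textbf{65} (1957), 357--362.

\bibitem{Segal}
G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem{dSP}
C. de Seguins Pazzis, \emph{The geometric realization of a simplicial Hausdorff space is Hausdorff}, arXiv:1005.2666.

\bibitem{Topsoe}
F. Tops{\o}e, \emph{Topology and Measure}, Lecture Notes in Math. \textbf{133}, Springer, 1970.

\bibitem{Warner}
G. Warner, \emph{Topics in Topology and Homotopy Theory}, arXiv:2007.02467.

\end{thebibliography}

\end{document}
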